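\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{notheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{A_{\mathrm{inf}}}
\newcommand{\Ab}{\overline{A}}
\newcommand{\aplus}{\widetilde{\mathbb{A}}^{+}}
\newcommand{\bdr}{B_{\mathrm{dR}}^{+}}
\newcommand{\cp}{\mathbb{C}_p}
\newcommand{\ocp}{\mathcal{O}_{\mathbb{C}_p}}
\newcommand{\ok}{\mathcal{O}_{K}}
\newcommand{\ol}{\mathcal{O}_{L}}
\newcommand{\kbar}{\overline{K}}
\newcommand{\okbar}{\mathcal{O}_{\overline{K}}}
\newcommand{\ho}[1]{\mathcal{O}^{(#1)}}
\newcommand{\hol}[1]{\mathcal{O}^{(#1)}_{L}}
\newcommand{\om}[1]{\Omega^{(#1)}}
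\newcommand{\oml}[1]{\Omega^{(#1)}_{\mathcal{O}_L/\mathcal{O}_K}}
\newcommand{\hd}[1]{d^{(#1)}}
\newcommand{\gk}{G_{K}}
\newcommand{\gl}{G_{L}}
\newcommand{\lhat}[1]{\widehat{L}_{#1}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Galois theory of $\boldsymbol{B_{\mathrm{dR}}^{+}}$ via Ax's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ohkubo's criterion for an algebraic extension $L$ of a local field with possibly imperfect residue field to be dense in the $G_L$-invariants of the truncations of $\bdr$. An elementary extension of Ax's inequality to triangular $\cp$-representations replaces the structure theory of the higher K\"ahler differentials of $L$.
\end{abstract}

\maketitle

\section*{Introduction}
Consider a complete discrete valuation field $K$ of characteristic $0$ whose residue field has characteristic $p$ and a finite $p$-basis. Fontaine's ring $\bdr$ attached to $K$ is a local $\kbar$-algebra with residue field $\cp$. Write $I$ for its maximal ideal, and put $B_n=\bdr/I^{n+1}$ and $J_n=I^n/I^{n+1}$. Each $B_n$ is a $p$-adic Banach algebra. If $L/K$ is an algebraic extension, the closure $\lhat{n}$ of $L$ in $B_n$ is fixed by $\gl=\mathrm{Gal}(\kbar/L)$, and the Galois theory of $\bdr$ asks:

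\begin{center}
When is the inclusion $\lhat{n}\subset B_n^{\gl}$ an equality?
\end{center}

\noindent Equality holds for $n=0$ by the Ax-Sen-Tate theorem, but it can fail for $n=1$ (see \cite{IZ}, \cite{Ber}, and \cite{Pon1} for the role of the question in Iwasawa theory). Iovita-Zaharescu \cite{IZ} found a criterion for perfect residue fields, in terms of Colmez's derivations $\hd{n}:\hol{n-1}\to\oml{n}$. Ohkubo obtained the general criterion below. Here $L/K$ is called de Rham at level $n$ when $\hd{n}(\hol{n-1})$ contains the maximal $p$-divisible subgroup of $\oml{n}$.

\begin{notheorem}[{\cite[Theorem~4.10]{Ohk}}]
Let $L/K$ be algebraic and let $k\ge 1$. The following conditions are equivalent.
\begin{enumerate}
\item[\rm(i)] $\lhat{n}=B_n^{\gl}$ for $n=1,\dotsc,k$.
\item[\rm(ii)] $J_n\cap\lhat{n}=J_n^{\gl}$ for $n=1,\dotsc,k$.
\item[\rm(iii)] $L/K$ is de Rham at level $n$ and $V_p(\oml{n})=J_n^{\gl}$ for $n=1,\dotsc,k$.
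\end{enumerate}
\end{notheorem}

This paper gives a simpler proof of this theorem. The hard point is to deduce (i), for which one has to lift approximations from $B_{n-1}$ to $B_n$ with a bounded loss of precision. The proof in \cite{Ohk}, the only one we know in this generality, gets the bound from the structure of $\oml{n}$. It constructs presentations of the integer rings of finite extensions of $K$, shows that the relations yield generators of the kernel of $\theta:\A\to\ocp$, computes $\hd{n}$ by minimal expansions, and passes to the limit by a theory of ``good modules'' (\cite[\S\S 2.2, 2.3, 3]{Ohk}).

We need none of these steps. The error made in lifting an approximation is a vector of $J_n$ that is almost fixed by $\gl$. Ax proved that an almost fixed element of $\cp$ is close to a fixed one, and an induction on the dimension extends this to every $\cp$-representation with a stable full flag (Theorem~\ref{thm:axrep}). Applied to $J_n$, this gives (ii)$\Rightarrow$(i) with no use of differentials. The equivalence (ii)$\Leftrightarrow$(iii) is then read off from the chain
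\[
J_n\cap\lhat{n}=V_p\bigl(\hd{n}(\hol{n-1})\bigr)\subset V_p(\oml{n})\subset J_n^{\gl}.
\]

Besides general algebra and the construction of the period rings, we quote two results: Fontaine's universal property of $\A$ and Ax's inequality (Theorems~\ref{thm:fon} and~\ref{thm:ax}). No result of \cite{Ohk} or \cite{IZ} is used. In particular, we prove Colmez's description of the higher differentials of $\kbar$, which is needed to give a meaning to (iii). The ideas in that part are Colmez's (\cite{Col1}, \cite{Col2}, adapted to imperfect residue fields in \cite[\S 2.1]{Ohk}), and we only shorten the argument.

\section*{Plan of the paper}
\S\ref{sec:pre} sets up the period rings and shows that $J_n$ has a stable full flag. \S\ref{sec:kah} proves Colmez's theorem, which is used only for condition (iii). \S\ref{sec:ax} extends Ax's inequality, and \S\ref{sec:main} deduces the main theorem (Theorem~\ref{thm:main}).

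\section*{Notation}
The field $K$ is as in the introduction. Its integer ring is $\ok$, its residue field is $k_K$, with $[k_K:k_K^p]=p^d$, and $\pi$ is a uniformizer. We write $\cp$ for the completion of an algebraic closure $\kbar$, and $|\cdot|$ for its absolute value. We fix a field $L$ with $K\subset L\subset\kbar$. ``Complete'' always includes ``separated'', and $0\in\mathbb{N}$.

If $M$ is an abelian group, $M_{\mathrm{div}}$ is its largest $p$-divisible subgroup, $T_pM=\varprojlim_m M[p^m]$ is its Tate module, and $V_pM=(T_pM)[p^{-1}]$.

\section{Preliminaries}\label{sec:pre}
\subsection{Basic definitions}
Let $\aplus$ be the ring of Witt vectors of $\varprojlim_{x\mapsto x^p}\ocp/p\ocp$. It comes with a $\gk$-equivariant surjection $\theta:\aplus\to\ocp$, whose kernel is a principal ideal $(\xi)$. Extend $\theta$ linearly to $\ok\otimes_{\mathbb{Z}}\aplus$, and let $\A$ be the $(p,\ker\theta)$-adic completion of this ring. Put
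\[
I_+=\ker(\theta:\A\to\ocp),\qquad A_n=\A/I_+^{n+1},\qquad B_n=A_n[p^{-1}],\qquad \bdr=\varprojlim_n B_n.
\]
A \emph{thickening of order $\le n$} is a $p$-adically complete $\ok$-algebra $D$ with a surjection of $\ok$-algebras $\theta_D:D\to\ocp$ such that $(\ker\theta_D)^{n+1}=0$.

\begin{theorem}[{\cite[\S\S 1.1, 1.2]{Fon}}]\label{thm:fon}
$A_n$ is a thickening of order $\le n$. For every thickening $D$ of order $\le n$, there is exactly one $\ok$-algebra homomorphism $\alpha:A_n\to D$ with $\theta_D\circ\alpha=\theta$.
\end{theorem}

Let $\Ab_n$ be the image of $A_n$ in $B_n$. The subgroups $p^m\Ab_n$ define the topology of $B_n$, so the closure of $L$ will be $\lhat{n}=\bigcap_m(L+p^m\Ab_n)$. Here $L$ is embedded in $B_n$ as follows. Since $\kbar/K$ is separable algebraic, the inclusion $\kbar\subset\cp$ lifts uniquely, as a map of $K$-algebras, along any surjection of $K$-algebras $B\to\cp$ with nilpotent kernel. By uniqueness, the resulting embeddings $\kbar\subset B_n$ commute with $\gk$ and with the maps $B_n\to B_{n-1}$.

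For $n\ge1$, put
\[
J_n=\ker(B_n\to B_{n-1})=(I_+^n/I_+^{n+1})[p^{-1}],\qquad \Lambda_n=J_n\cap\Ab_n.
\]
The ring $B_n$ acts on $J_n$ through $\theta:B_n\to\cp$. Thus $J_n$ is a $\cp$-vector space, and $\Lambda_n$ is a $\gk$-stable $\ocp$-submodule with $\Lambda_n[p^{-1}]=J_n$. As $\Ab_n\to\Ab_{n-1}$ is onto, the inverse image of $p^m\Ab_{n-1}$ in $B_n$ is $p^m\Ab_n+J_n$.

\subsection{Some properties of $\boldsymbol{J_n}$}
Put $t_0=\pi$, and let $t_1,\dotsc,t_d\in\ok$ lift a $p$-basis of $k_K$. Choose $w_j\in\aplus$ with $\theta(w_j)=t_j$, and put $u_j=t_j-w_j\in I_+$.

\begin{lemma}\label{lem:gen}
The $\ocp$-module $M=I_+/I_+^2$ is generated by $\xi,u_0,\dotsc,u_d$.
\end{lemma}
\begin{proof}
Let $M_0$ be the span of these elements. Since $\ocp$ is complete and $M\subset A_1$ is $p$-adically separated, it suffices by successive approximation to show that $N=M/(M_0+\pi M)$ vanishes. The ring $D=A_1/(M_0+\pi M)$ is an extension of the torsion-free complete ring $\ocp$ by the square-zero ideal $N$, which is killed by $p$. So $D$ is a thickening of order $\le1$.

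The map $\aplus\to D$ kills $\xi$, hence induces a ring homomorphism $s:\ocp\to D$ which is a section of $\theta_D$. Then $a\mapsto a\cdot 1_D-s(a)$ is a derivation $\ok\to N$. It kills $t_0,\dotsc,t_d$, because the $u_j$ vanish in $D$. Since $\pi N=0$, it also kills $\pi\ok$ and all $p$-th powers. These elements generate the ring $\ok$, so the derivation is zero, and $s$ is $\ok$-linear. By the uniqueness in Theorem~\ref{thm:fon}, the projection $A_1\to D$ equals $s\circ\theta$. Hence $N=0$.
\end{proof}

\begin{corollary}\label{cor:flag}
\begin{enumerate}
\item[\rm(i)] $\Ab_n$ and $\Lambda_n$ are $p$-adically complete.
\item[\rm(ii)] $J_n$ has finite dimension over $\cp$ and has a full flag of $\gk$-stable subspaces.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) Each $I_+^i/I_+^{i+1}$ is finitely generated over the valuation ring $\ocp$. Its quotient by its torsion is therefore free, so its torsion is a direct summand, is finitely generated, and is killed by a power of $p$. It follows that the torsion of $A_n$ is the kernel of some $p^r$, and hence is closed. So the quotient $\Ab_n$ is complete. Finally, $\Lambda_n=\ker(\Ab_n\to\Ab_{n-1})$ is closed in $\Ab_n$, and $\Lambda_n\cap p^m\Ab_n=p^m\Lambda_n$.

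(ii) The monomials of degree $n$ in $\xi,u_0,\dotsc,u_d$ span $J_n$. For $\sigma\in\gk$, both $\sigma\xi$ and $\sigma u_j-u_j=w_j-\sigma w_j$ lie in $\xi\aplus$. So $\sigma$ sends a monomial to a multiple of itself plus a combination of monomials of higher degree in $\xi$. List the monomials by non-increasing degree in $\xi$. The initial segments of the list span stable subspaces, whose dimensions grow by at most one at each step.
\end{proof}

\begin{remark}
This remark serves only to compare notation. As $I_+/I_+^2$ is finitely generated, $B_n=\bdr/I^{n+1}$ and $J_n=I^n/I^{n+1}$ (\cite[Chapitre~0, 7.2.7]{EGA}). Moreover $A_n$ is known to be torsion-free (\cite[Remark~1.4]{Ohk}), so $\Ab_n=A_n$, and $J_n/\Lambda_n$ is the module written $I^n/(I^{n+1}+I_+^n)$ in \cite{Ohk}.
\end{remark}

\section{Higher K\"ahler differentials}\label{sec:kah}
\begin{definition}
Starting from $\ho{0}=\okbar$, define for $n\ge1$
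\[
\om{n}=\okbar\otimes_{\ho{n-1}}\Omega^1_{\ho{n-1}/\ok},\qquad \ho{n}=\ker(\hd{n}:\ho{n-1}\to\om{n}),
\]
where $\hd{n}x=1\otimes dx$. Put $\hol{n}=L\cap\ho{n}$, and let $\oml{n}\subset\om{n}$ be the $\ol$-span of $\hd{n}(\hol{n-1})$.
\end{definition}

\begin{theorem}[cf. \cite{Col1}, {\cite[Theorem~2.4]{Ohk}}]\label{thm:col}
\begin{enumerate}
\item[\rm(i)] For $n\ge0$, we have $\ho{n}=\kbar\cap\Ab_n$, and $\kbar$ is dense in $B_n$.
\item[\rm(ii)] For $n\ge1$, we have $\ho{n-1}=\kbar\cap(\Ab_n+J_n)$, and there is an $\okbar$-linear isomorphism
\[
\iota:\om{n}\to(\Ab_n+J_n)/\Ab_n=J_n/\Lambda_n,\qquad \hd{n}x\mapsto x\bmod\Ab_n.
\]
\end{enumerate}
\end{theorem}

Following Colmez, we show that the $p$-adic completion of $\ho{n}$ is a thickening (see also \cite{Col3} on K\"ahler differentials and universal thickenings). It is enough to approximate elements of $\okbar$ modulo $p$; density in $B_n$ will come from Theorem~\ref{thm:fon}.

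\begin{lemma}\label{lem:power}
Given $n,r\in\mathbb{N}$, there is $N\ge2$ with the following property. If $x\in\okbar$ is a root of some $P\in\ok[X]$ with $|P'(x)|\ge|p|^r$, then $p^N\ok[x]\subset\ho{n}$ and $x^{p^N}\in\ho{n}$.
\end{lemma}
\begin{proof}
For $n=0$ take $N=2$. Suppose that $N$ works for $n-1$. The $\ok$-linear map $\Delta:\ok[x]\to\om{n}$, $y\mapsto p^N\hd{n}(p^Ny)$, is a derivation, because
\[
\Delta(yz)=\hd{n}(p^Ny\cdot p^Nz)=y\Delta(z)+z\Delta(y).
\]
Hence $P'(x)\Delta(x)=0$ and $p^r\Delta=0$. This says that $p^{2N+r}\ok[x]\subset\ho{n}$. For $y=x^{p^N}\in\ho{n-1}$ we get $p^{2N+r}\hd{n}y=0$, and so $\hd{n}(y^{p^{2N+r}})=0$. Thus $3N+r$ works for $n$.
\end{proof}

\begin{lemma}\label{lem:thick}
Let $n,m\in\mathbb{N}$.
\begin{enumerate}
\item[\rm(i)] $\ho{n}[p^{-1}]=\kbar$ and $\ho{n}+p^m\okbar=\okbar$.
\item[\rm(ii)] The $p$-adic completion $R$ of $\ho{n}$, with its natural map $\theta_R:R\to\ocp$, is a thickening of order $\le n$.
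\end{enumerate}
\end{lemma}
\begin{proof}
(i) The first equality follows from Lemma~\ref{lem:power}. For the second, we may assume $m=1$ by iteration. Let $a\in\okbar$ have minimal polynomial $Q$ over $K$. Choose $r$ with $|pQ'(a)|\ge|p|^r$, take $N$ as in Lemma~\ref{lem:power}, and let $x\in\okbar$ solve $x^{p^N}+px=a$. Then $x$ is a root of $P(X)=Q(X^{p^N}+pX)$, and $|P'(x)|=|pQ'(a)|$. So $a\equiv x^{p^N}\bmod p\okbar$ with $x^{p^N}\in\ho{n}$.

(ii) By (i), $\theta_R$ is onto modulo $p$, hence onto. Put $\mathfrak{a}=\ho{n}\cap p^m\okbar$. We show by induction that $\mathfrak{a}^{i+1}\subset p^m\ho{i}$ for $0\le i\le n$, the case $i=0$ being clear. Take $p^mx\in\mathfrak{a}$ and $p^my\in\mathfrak{a}^i$, with $x\in\okbar$ and $y\in\ho{i-1}$. Both $p^mx$ and $p^my$ lie in $\ho{n}\subset\ker\hd{i}$, so
\[
\hd{i}(p^mx\cdot y)=p^mx\,\hd{i}y=x\,\hd{i}(p^my)=0.
\]
Hence $p^mx\cdot p^my\in p^m\ho{i}$, as required. Since $\ker\theta_R\subset\mathfrak{a}+p^mR$, we get $(\ker\theta_R)^{n+1}\subset p^mR$. This holds for every $m$, so $(\ker\theta_R)^{n+1}=0$.
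\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:col}]
The case $n=0$ is clear. Let $n\ge1$ and assume (i) for $n-1$, so that $\ho{n-1}=\kbar\cap(\Ab_n+J_n)$. Reduction modulo $\Ab_n$ defines an $\ok$-linear map $\partial:\ho{n-1}\to J_n/\Lambda_n$ with kernel $\kbar\cap\Ab_n$. It is a derivation: if $x=a+v$ and $y=b+w$ with $a,b\in\Ab_n$ and $v,w\in J_n$, then $xy=ab+xw+yv$, since $J_n^2=0$. Hence $\partial=\iota\circ\hd{n}$ for an $\okbar$-linear map $\iota$. In particular $\ho{n}\subset\Ab_n$, and this inclusion extends to $\beta:R\to\Ab_n$.

Lemma~\ref{lem:thick} and Theorem~\ref{thm:fon} provide $\alpha:A_n\to R$. By uniqueness, $\beta\circ\alpha$ is the projection of $A_n$ onto the thickening $\Ab_n$. Inverting $p$, we obtain maps
\[
B_n\xrightarrow{\ \alpha\ }R[p^{-1}]\xrightarrow{\ \beta\ }B_n
\]
whose composite is the identity. Since $R$ is the completion of the torsion-free ring $\ho{n}$, the field $\kbar=\ho{n}[p^{-1}]$ is dense in $R[p^{-1}]$, and $\kbar\cap R=\ho{n}$. Both $\alpha$ and $\beta$ are the identity on $\kbar$, by the uniqueness of lifts of $\kbar\subset\cp$. As $\alpha(\Ab_n)\subset R$, we get $\kbar\cap\Ab_n\subset\ho{n}$. As $\beta$ is continuous and onto, $\kbar$ is dense in $B_n$. This proves (i).

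It follows that $\ker\partial=\ker\hd{n}$, and that $\partial$ is onto because $J_n\subset\kbar+\Ab_n$. So $\iota$ is bijective provided that $\hd{n}$ is onto. Let $a\in\okbar$ and $x\in\ho{n-1}$. By Lemma~\ref{lem:thick}(i), we can choose $m$ with $p^m\hd{n}x=0$ and $b\in\ho{n}$ with $b\equiv a\bmod p^m\okbar$. Then $a\,\hd{n}x=\hd{n}(bx)$, which proves (ii).
\end{proof}

From now on we identify $\om{n}$ with $J_n/\Lambda_n$ by $\iota$. Since $\Lambda_n$ is complete, $v\mapsto(p^{-m}v\bmod\Lambda_n)_m$ identifies $\Lambda_n$ with $T_p(\om{n})$, and hence $J_n$ with $V_p(\om{n})$. This is the identification used in the main theorem.

\section{Almost invariant vectors}\label{sec:ax}
\begin{definition}
A normed representation is a finite-dimensional $\cp$-vector space $V$ with an ultrametric norm $\|\cdot\|$ and a semilinear isometric action of $\gl$. It is triangular if it has a full flag of $\gl$-stable subspaces. For $v\in V$ and $S\subset V$, put
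\[
\delta(v)=\sup_{\sigma\in\gl}\|\sigma v-v\|,\qquad \dist(v,S)=\inf_{s\in S}\|v-s\|.
\]
\end{definition}

The function $\delta$ is an ultrametric seminorm on $V$ as an $L$-vector space. It satisfies $\delta(v)\le\|v\|$ and vanishes exactly on $V^{\gl}$. Recall also that all norms on $V$ are equivalent and complete.

\begin{theorem}[{\cite[Proposition~1]{Ax}}]\label{thm:ax}
There is a constant $c_0>0$ such that $\dist(x,L)\le c_0\,\delta(x)$ for all $x\in\cp$. In particular, $\lhat{0}=\cp^{\gl}$.
\end{theorem}

Ax proves the inequality for $x\in\kbar$, with $c_0=|p|^{-p/(p-1)^2}$. It extends to $\cp$ because both sides are continuous in $x$.

\begin{theorem}[Ax's inequality for triangular representations]\label{thm:axrep}
For every triangular normed representation $V$, there is a constant $c$ such that
\[
\dist(v,V^{\gl})\le c\,\delta(v)\qquad\text{for all }v\in V.
\]
\end{theorem}
\begin{proof}
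We use induction on $\dim V$, the case $V=0$ being trivial. Let $W$ be the hyperplane of a stable full flag, and let $c_W\ge1$ be a constant for $W$. Give the line $V/W$ the quotient norm, and write $\bar v$ for the image of $v$ in it. For $v\in V$ and $w\in W$, we have
\[
\dist(v,W^{\gl})\le\max(\|v-w\|,\,c_W\delta(w))\le c_W\max(\|v-w\|,\,\delta(v)).
\]
Taking the infimum over $w$ gives
\begin{equation}\label{eq:hyper}
\dist(v,W^{\gl})\le c_W\max(\|\bar v\|,\,\delta(v)).
\end{equation}
If $\|\bar v\|$ is bounded on $V$ by a constant multiple of $\delta(v)$, then (\ref{eq:hyper}) proves the theorem. Otherwise there are $v_1,v_2,\dotsc\in V$ with
\begin{equation}\label{eq:almost}
c_0\,\delta(v_i)<2^{-i}\|\bar v_i\|.
\end{equation}
We will modify these vectors so that they converge to an invariant vector outside $W$.

Write $\bar v_i=x\bar v_{i+1}$ with $x\in\cp^{\times}$. From (\ref{eq:almost}) and the identity
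\[
(\sigma x-x)\,\sigma\bar v_{i+1}=(\sigma\bar v_i-\bar v_i)-x(\sigma\bar v_{i+1}-\bar v_{i+1}),
\]
we get $c_0\,\delta(x)<2^{-i}|x|$. By Theorem~\ref{thm:ax}, there is $a\in L$ with $|x-a|<2^{-i}|x|$, and necessarily $a\neq0$. Replacing $v_{i+1}$ by $av_{i+1}$ preserves (\ref{eq:almost}). Doing so for $i=1,2,\dotsc$ in turn, we arrange that
\[
\|\bar v_{i+1}-\bar v_i\|<2^{-i}\|\bar v_i\|\qquad\text{for all }i.
\]
Then $\|\bar v_i\|$ is a nonzero constant, so $\delta(v_i)\to0$, and (\ref{eq:hyper}) gives $\dist(v_{i+1}-v_i,W^{\gl})\to0$. Adding suitable elements of $W^{\gl}$ to $v_2,v_3,\dotsc$ in turn, which changes neither $\bar v_i$ nor $\delta(v_i)$, we arrange that $v_{i+1}-v_i\to0$. The limit $e=\lim v_i$ then exists and satisfies $\delta(e)=0$ and $\bar e\ne0$.

Thus $V=W\oplus\cp e$ with $e$ invariant. The assertion is unaffected by passing to an equivalent invariant norm, so we may assume $\|w+xe\|=\max(\|w\|,|x|)$. Then $\delta(w+xe)=\max(\delta(w),\delta(x))$ and $V^{\gl}\supset W^{\gl}\oplus Le$. By Theorem~\ref{thm:ax}, the constant $c=\max(c_W,c_0)$ works.
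\end{proof}

\begin{corollary}\label{cor:axJ}
For each $n\ge1$ there is $s\in\mathbb{N}$ with the following property. If $m\in\mathbb{N}$, $v\in J_n$ and $\sigma v-v\in p^m\Lambda_n$ for all $\sigma\in\gl$, then $v\in J_n^{\gl}+p^{m-s}\Lambda_n$.
\end{corollary}
\begin{proof}
Put $\|v\|=\inf\{|a|: a\in\cp,\ v\in a\Lambda_n\}$. By Corollary~\ref{cor:flag}, this makes $J_n$ a triangular normed representation, and $\Lambda_n$ lies between its open and closed unit balls. Take $c$ as in Theorem~\ref{thm:axrep} and $s$ with $c<|p|^{-s}$.
\end{proof}

\begin{remark}
Estimates of this kind for $\cp$ and its twists are classically derived from Tate's normalized traces (\cite[\S 3]{Tate}); see also \cite{Pon2} for the topology on the Galois cohomology of period rings over algebraic extensions of $\mathbb{Q}_p$. The proof above is modelled on the usual d\'evissage for operators with closed range. It needs no information on the ramification of $L/K$.
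\end{remark}

\section{Main theorem}\label{sec:main}
\begin{definition}[{\cite[Definition~4.6]{Ohk}}]
Let $n\ge1$. We call $L/K$ de Rham at level $n$ if $(\oml{n})_{\mathrm{div}}\subset\hd{n}(\hol{n-1})$.
\end{definition}

\begin{theorem}[Main theorem]\label{thm:main}
Let $L/K$ be algebraic and let $k\ge 1$. The following conditions are equivalent.
\begin{enumerate}
\item[\rm(i)] $\lhat{n}=B_n^{\gl}$ for $n=1,\dotsc,k$.
\item[\rm(ii)] $J_n\cap\lhat{n}=J_n^{\gl}$ for $n=1,\dotsc,k$.
\item[\rm(iii)] $L/K$ is de Rham at level $n$ and $V_p(\oml{n})=J_n^{\gl}$ for $n=1,\dotsc,k$.
\end{enumerate}
\end{theorem}

We first translate condition (iii). The passage to the limit in the next proof also appears in \cite[Remark~4.7]{Ohk}.

\begin{lemma}\label{lem:chain}
For $n\ge1$, we have
\[
J_n\cap\lhat{n}\subset V_p(\oml{n})\subset J_n^{\gl}.
\]
The first inclusion is an equality if and only if $L/K$ is de Rham at level $n$.
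\end{lemma}
\begin{proof}
For a subgroup $M\subset J_n/\Lambda_n$, let $\widetilde M$ be its inverse image in $J_n$. Under the identification at the end of \S\ref{sec:kah}, $T_pM=\Lambda_n\cap\bigcap_mp^m\widetilde M$, and therefore
\begin{equation}\label{eq:vp}
V_pM=\bigcap_{m\in\mathbb{N}}p^m\widetilde M.
\end{equation}
The image of $V_pM$ in $J_n/\Lambda_n$ is $M_{\mathrm{div}}$. Indeed, this image is a $p$-divisible subgroup of $M$. Conversely, given $\omega\in M_{\mathrm{div}}$, choose $v_m\in\widetilde M$ such that $v_0$ lifts $\omega$ and $pv_{m+1}-v_m\in\Lambda_n$. The sequence $p^mv_m$ converges, and its limit lies in $p^m(v_m+\Lambda_n)$ for every $m$. So the limit belongs to $V_pM$ and lifts $\omega$.

Now take $M=\oml{n}$ and its subgroup $E=\hd{n}(\hol{n-1})$. By Theorem~\ref{thm:col}(ii), $\widetilde E=J_n\cap(L+\Ab_n)$. Hence
\[
V_pE=J_n\cap\bigcap_m(L+p^m\Ab_n)=J_n\cap\lhat{n},
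\]
which gives the first inclusion. The group $\gl$ fixes $E$ pointwise in $J_n/\Lambda_n$, hence also its $\ol$-span $M$. So for $v\in V_pM$ and $\sigma\in\gl$, (\ref{eq:vp}) gives $\sigma v-v\in\bigcap_mp^m\Lambda_n=0$. This is the second inclusion.

If $V_pE=V_pM$, then $M_{\mathrm{div}}=E_{\mathrm{div}}\subset E$. Conversely, if $M_{\mathrm{div}}\subset E$, then $V_pM\subset\widetilde E$. As $V_pM$ is stable under division by $p$, (\ref{eq:vp}) gives $V_pM\subset V_pE$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(ii)$\Leftrightarrow$(iii) This holds for each $n$ separately, by Lemma~\ref{lem:chain}.

(i)$\Rightarrow$(ii) Intersect both sides with $J_n$.

(ii)$\Rightarrow$(i) Since $B_n^{\gl}$ is closed, it contains $\lhat{n}$. We prove the reverse inclusion by induction on $n\le k$, the case $n=0$ being Theorem~\ref{thm:ax}. Let $n\ge1$, $b\in B_n^{\gl}$ and $m\in\mathbb{N}$. The image of $b$ in $B_{n-1}$ lies in $B_{n-1}^{\gl}=\lhat{n-1}$, so we can write
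\[
b=x+v+p^ma,\qquad x\in L,\quad v\in J_n,\quad a\in\Ab_n.
\]
As $b$ and $x$ are invariant, $\sigma v-v=p^m(a-\sigma a)\in J_n\cap p^m\Ab_n=p^m\Lambda_n$ for all $\sigma\in\gl$. Corollary~\ref{cor:axJ} and (ii) now give
\[
b\in L+J_n^{\gl}+p^{m-s}\Ab_n\subset\lhat{n}+p^{m-s}\Ab_n,
\]
with $s$ independent of $m$. Letting $m\to\infty$, we conclude that $b\in\lhat{n}$.
\end{proof}

\end{document}
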